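\documentclass[11pt]{article}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\ul}{\mathrm{UL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

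\begin{document}

\title{\bf A P\'olya urn for every distribution,\\ and uniqueness of urn limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a distributional fixed point equation on $\IR^d$ in which the gradient of a density is a prescribed mixture of its own exponential tilts, and we prove that it has exactly one solution up to translation. This classifies a natural family of generalizations of P\'olya's urn. For every non-degenerate distribution $\nu$ on $\IR^d$ with finite mean and every $t>0$, there is exactly one exchangeable sequence with marginal $\nu$ that is a mixture over an exponential family and whose predictive means are those of a P\'olya urn with $t$ initial balls. In dimension one, the same theorem gives existence and uniqueness up to scaling of the fixed points of the mixed power-bias transformation, which was the main open problem of Pek\"oz, R\"ollin and Ross. We show that these fixed points are the almost sure limits of urns with Markovian immigration, and that, contrary to what was believed, they do not describe urns with independent inter-arrival times.
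\end{abstract}

\section{Introduction and main results}

The urn of \citet{EP} produces an exchangeable sequence of zeros and ones with two special properties. The running sum is a sufficient statistic, and the conditional mean of the next term is a linear function of that sum. Sequences with these properties are basic in Bayesian statistics and in credibility theory; see \citet{Jewell} and \citet{DY}. The usual way to obtain one is to choose an exponential family, equip it with a conjugate prior, and accept whatever marginal distribution results.

Limits of urn schemes, on the other hand, can often be identified as fixed points of biasing transformations; see \citet{PRR16}. In their work on urns with immigration, \citet{PRR19} introduced the equation
\begin{equation}\label{eq:prr}
\law(Z)=\law\bigl(V_wZ^{(\psi)}\bigr).
\end{equation}
Here $Z>0$, the law of $Z^{(k)}$ is that of $Z$ reweighted by $x^k/\IE Z^k$, the law of $Z^{(\psi)}$ is the mixture of these laws with respect to a distribution $\psi$ on the positive integers, and $V_w\sim\Beta(w,1)$ is independent of $Z^{(\psi)}$. They asked whether solutions are unique up to scaling, and singled this out as their most pressing open problem. They also left existence open. The difficulty is that each term of the mixture is normalized by an unknown moment, so that the equation is nonlinear.

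We show that these two subjects are governed by a single equation, and we prove existence and uniqueness for it in every dimension.

\subsection{Mixtures of exponential tilts}

Let $Q$ be a symmetric non-negative definite $d\times d$ matrix, and let $\lambda$ be a measure on $\IR^d\setminus\{0\}$ such that
\begin{equation}\label{eq:ass}
\int (|k|^2\wedge|k|)\,\lambda(dk)<\infty,\qquad
\ip{y}{Qy}+\int\ip{k}{y}^2\lambda(dk)>0\quad\text{for all $y\neq0$.}
\end{equation}
For a random vector $Y$, write $M(k)=\IE e^{\ip kY}$. If $M(k)<\infty$, let $Y^{[k]}$ have the law of $Y$ reweighted by $e^{\ip ky}/M(k)$. We call $Y$ \emph{admissible} if $\IE e^{\eps|Y|}<\infty$ for some $\eps>0$ and $M(k)<\infty$ for $\lambda$-almost every $k$. A \emph{solution} is an admissible $Y$ such that
\begin{equation}\label{eq:main}
\IE\nabla f(Y)=Q\,\IE\bigl\{(Y-\IE Y)f(Y)\bigr\}+\int k\,\bigl\{\IE f(Y^{[k]})-\IE f(Y)\bigr\}\,\lambda(dk)
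\end{equation}
for all $f\in C_c^\infty(\IR^d)$. Translates of solutions are solutions. For $\lambda=0$, this is Stein's characterization of the normal law with covariance $Q^{-1}$.

For integrable $Y$, let $h(Y)\in[-\infty,\infty)$ be the differential entropy, and put
\begin{equation}\label{eq:F}
\cE(Y)=\tfrac12\IE\ip{Y-\IE Y}{Q(Y-\IE Y)}+\int\log\IE e^{\ip{k}{Y-\IE Y}}\lambda(dk),\qquad
\cF=h-\cE.
\end{equation}

\begin{theorem}\label{THM1}
Under \eqref{eq:ass}, equation \eqref{eq:main} has a solution, and its law is unique up to translation. It has a log-concave density. The solutions are exactly the maximizers of $\cF$.
\end{theorem}

The second condition in \eqref{eq:ass} is necessary, since otherwise \eqref{eq:main} makes $\law(Y)$ invariant under the translations along a line.

\subsection{An urn for every distribution}

For a $\sigma$-finite measure $\eta$ on $\IR^d$, put $L(\vartheta)=\int e^{\ip\vartheta x}\eta(dx)$ and $\kappa=\log L$. The natural exponential family of $\eta$ consists of the laws $\eta_\vartheta(dx)=e^{\ip\vartheta x-\kappa(\vartheta)}\eta(dx)$.

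\begin{definition}\label{def:urn}
Let $t>0$. A sequence $\xi_1,\xi_2,\dots$ of integrable random vectors, with partial sums $S_n$, is a \emph{linear urn sequence with mass $t$} if the following hold.
\begin{itemize}
\item[(U1)] There are a measure $\eta$ and a random vector $\theta$, with values in the interior of $\{L<\infty\}$, such that given $\theta$ the $\xi_i$ are independent with law $\eta_\theta$.
\item[(U2)] For all $n\geq1$,
\[
\IE(\xi_{n+1}\mid\xi_1,\dots,\xi_n)=\frac{t\,\IE\xi_1+S_n}{t+n}.
\]
\end{itemize}
\end{definition}

Neither the family nor the law of $\theta$ is specified in advance. Condition (U1) is the standard form of the requirement that the sequence be exchangeable with sufficient statistic $S_n$; see \citet{DF}. The draws from a classical urn with $t$ initial balls form such a sequence. Our next result says that the law of the first draw can be replaced by any other, in exactly one way.

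\begin{theorem}\label{THM2}
Let $\nu$ be a probability distribution on $\IR^d$ that has a finite mean $\bar x$ and is not carried by an affine hyperplane. For every $t>0$, there is a linear urn sequence with mass $t$ and $\xi_1\sim\nu$, and its law is unique. The parameter $\theta$ has density proportional to $\exp\{t\ip{\bar x}{\vartheta}-t\kappa(\vartheta)\}$.
\end{theorem}

Thus every such $\nu$ is the prior predictive distribution of a conjugate model with any prescribed prior sample size, and it determines both the prior and the likelihood of that model. The inequality behind uniqueness also shows that all of these models satisfy the same correlation bounds as the Gaussian one.

\begin{theorem}\label{THM3}
For the sequence in Theorem~\ref{THM2}, every $n\geq1$ and every bounded function $g$ of $(\xi_1,\dots,\xi_n)$,
\begin{equation}\label{eq:rev}
\IE\bigl\{\IE(e^g\mid\theta)^{-t/n}\bigr\}\leq\exp\Bigl\{-\frac tn\,\IE g\Bigr\},
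\qquad
\Var\IE(g\mid\theta)\leq\frac{n}{t+n}\Var g.
\end{equation}
The second inequality extends to all square integrable $g$. If $\nu$ has finite variance, it is an equality for linear functions of $S_n$.
\end{theorem}

Consider the Gibbs sampler that alternately redraws $\theta$ and $(\xi_1,\dots,\xi_n)$. When $\nu$ has finite variance, Theorem~\ref{THM3} says that its marginal chains have spectral gap exactly $t/(t+n)$, whatever the family and the dimension.

\subsection{Urn limit laws}

Following \citet{PRR19}, let $w>0$, and let $A(x)=\sum_{k\geq1}a_kx^k$ be a non-zero power series with non-negative coefficients and radius of convergence $\rho\in(0,\infty]$. The law $\ul(w;(a_k)_{k\geq1})$ has density proportional to
\[
x^{w-1}\exp\Bigl\{-w\sum_{k\geq1}a_kx^k/k\Bigr\},\qquad 0<x<\rho.
\]
We call this law \emph{regular} if $\sum_k a_k\rho^k/k=\infty$. Regularity is taken for granted in their paper, although it can fail, for instance when $a_k=1/k$. We refer to their results by the numbers in the arXiv version.

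\begin{theorem}\label{THM4}
Let $w>0$, and let $\psi$ be any distribution on the positive integers. There is a positive random variable $Z$, with $\IE Z^k<\infty$ whenever $\psi_k>0$, that satisfies \eqref{eq:prr}. Its law is unique up to scaling, and it is the regular law $\ul(w;(a_k)_{k\geq1})$ with $a_k=\psi_k/\IE Z^k$. Every regular $\ul$ law arises in this way.
\end{theorem}

This answers their Question~3.1 affirmatively and, for regular laws, their Question~3.3 negatively. Their motivation was Conjecture~3.2, according to which every $\ul$ law is the limit of an urn with immigration. We next prove a version of that statement.

Let $w$ be a positive integer, and start an urn with $w$ white balls and one black ball. Each ball drawn is returned together with a copy. Given non-negative integers $\tau_1,\tau_2,\dots$, put $T_j=\tau_1+\dots+\tau_j$, and for each $j\geq1$ add one extra black ball as soon as $T_j$ draws have been made. Let $X_n$ be the number of white balls after $n$ draws.

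Fix a distribution $\pi$ on the non-negative integers with $\pi_0<1$, and put $\psi_k=\pi_{k-1}$. Let $Z$ and $A$ be as in Theorem~\ref{THM4}, and put $\mu_k=\IE Z^k$. With $s_0=0$ and $s_j=j+T_j$, choose the inter-arrival times by the Markovian rule
\begin{equation}\label{eq:rule}
\IP[\tau_{j+1}=k-1\mid\tau_1,\dots,\tau_j]=q_{s_j}(k),\qquad
q_s(k)=\frac{w}{w+s}\cdot\frac{a_k\mu_{s+k}}{\mu_s}.
\end{equation}
Taking moments in \eqref{eq:prr} shows that $q_s$ is a probability distribution, and $\tau_1\sim\pi$. By Theorem~\ref{THM4}, the rule depends only on $w$ and $\pi$. Let $D=\sup\{k:\psi_k>0\}$ and $\gamma=D/(D-1)$, with $\gamma=1$ if $D=\infty$. For $r>0$, define $x(r)$ by $wA(x(r))=r$.

\begin{theorem}\label{THM5}
Under \eqref{eq:rule}, and with $c_n=\sum_{i=1}^n1/x(\gamma i)$, the ratio $X_n/c_n$ converges almost surely to a random variable with law $\ul(w;(a_k)_{k\geq1})$.
\end{theorem}

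Hence every regular $\ul$ law with integer $w$, other than the gamma laws, is an urn limit. The dependence in \eqref{eq:rule} cannot be dropped.

\begin{proposition}\label{prop:iid}
Let the $\tau_j$ be i.i.d.\ with a finitely supported distribution $\pi$ that has mean $\mu$ and is not a point mass. Then no subsequential limit in distribution of $n^{-\mu/(\mu+1)}X_n$ satisfies \eqref{eq:prr} with $\psi_k=\pi_{k-1}$.
\end{proposition}

So Conjecture~3.2 of \citet{PRR19} is false as stated, and their Theorem~1.3 needs correction. The gap is in the proof of their Lemma~5.4, where a ratio of conditional to unconditional moments is asserted to tend to one; its limit is random. Their moment results are not affected.

The paper is organized as follows. After discussing related work, we describe the solutions of \eqref{eq:main} in Section~\ref{sec:fp} and deduce Theorem~\ref{THM4} from Theorem~\ref{THM1}. Section~\ref{sec:open} has open problems and examples. We prove Theorem~\ref{THM1} in Section~\ref{sec:pf1}, Theorem~\ref{THM2} in Section~\ref{sec:pf2}, and the results on immigration in Section~\ref{sec:pf3}. Section~\ref{sec:props} proves Theorem~\ref{THM3} and identifies the limit of small mass. Throughout, $c$ and $C$ are positive constants whose values may vary.

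\subsection{Related literature}

When $\psi$ is a point mass, \eqref{eq:prr} characterizes the generalized gamma laws; see \citet{PRR16}. For general $\psi$, \citet{PN} and \citet{PRR19} showed that a solution must have the $\ul$ form, with coefficients that depend on its own moments. Almost sure limits for urns with general immigration schedules are given by \citet{Sen}.

\citet{DY} proved that conjugate priors give linear predictive means, and they proved converses under conditions on the support. In their work the exponential family is given, whereas in Theorem~\ref{THM2} it is the unknown. The sequence of \citet{BM} also satisfies (U2) with an arbitrary marginal, but in general it does not satisfy (U1). The spectral gap of the Gibbs sampler was computed for one-dimensional families by \citet{DKS08,DKS10} and for several multivariate families by \citet{KZ}. The variance bound in \eqref{eq:rev} can also be deduced from the inequality of \citet{BL}.

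The closest precedents are geometric. \citet{CK}, extending \citet{BB}, proved that every non-degenerate centered law is the image of a density $e^{-\Psi}$ under $\nabla\Psi$, for an essentially unique convex function $\Psi$. This is the moment measure theorem. It is the limit $t\to0$ of Theorem~\ref{THM2}; see Proposition~\ref{prop:zero}. When $\nu$ is uniform on the lattice points of a suitable polytope, the condition $\xi_1\sim\nu$ is the toric case of the equation for anticanonically balanced metrics; see \citet{Don} and \citet{BBGZ}. We do not know of an earlier statement of Theorem~\ref{THM1} or Theorem~\ref{THM2} for general $\lambda$ or $\nu$.

Our method adapts ideas from that literature. Uniqueness rests on the concavity of \citet{Prek}, in a tangent form like that of \citet{CK}, which we prove by the transport argument of \citet{Cor}. Existence follows the entropy approach of \citet{San}.

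\section{Distributional fixed point equation}\label{sec:fp}

Let $\Psi:\IR^d\to(-\infty,\infty]$ be convex and lower semicontinuous, with $0<\int e^{-\Psi}<\infty$, and let $\Theta$ be the interior of $\{\Psi<\infty\}$. Then $e^{-\Psi(y)}\leq Ce^{-c|y|}$. A line that meets $\Theta$ does so in an open chord. Along that line, $e^{-\Psi}$ is unimodal, locally Lipschitz on the chord, continuous on its closure, and zero elsewhere.

We say that $e^{-\Psi}$ has \emph{no wall} if, for almost every line parallel to a coordinate axis, $\Psi=\infty$ at the finite endpoints of the chord. Since Sobolev functions are characterized by absolute continuity on lines, this is equivalent to $e^{-\Psi}\in W^{1,1}(\IR^d)$. It is the property that \citet{CK} call essential continuity.

If $Y$ is admissible, then
\begin{equation}\label{eq:small}
\IE\bigl|e^{\ip kY}/M(k)-1\bigr|\leq C(|k|\wedge1)
\end{equation}
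whenever $M(k)<\infty$. Hence the integral in
\[
b(y)=Q(y-\IE Y)+\int k\,\bigl\{e^{\ip ky}/M(k)-1\bigr\}\lambda(dk)
\]
converges absolutely at $y=Y$ almost surely, and $\IE|b(Y)|<\infty$. Equation \eqref{eq:main} reads
\begin{equation}\label{eq:score}
\IE\nabla f(Y)=\IE\{f(Y)b(Y)\},\qquad f\in C_c^\infty(\IR^d).
\end{equation}
In particular, an admissible $Y$ is a solution if it has a log-concave density $p$ with no wall and $\nabla p=-bp$ almost everywhere.

Let $\phi(s)=e^s-1-s$. For measurable $u:\IR^d\to\IR$, define
\[
\Phi_u(y)=\tfrac12\ip y{Qy}+\int\phi\bigl(\ip ky+u(k)\bigr)\lambda(dk),\qquad
J(u)=\int e^{-\Phi_u(y)}dy.
\]
The function $\Phi_u$ is convex, lower semicontinuous and non-negative.

\begin{proposition}\label{prop:form}
Let $Y$ be a solution with $\IE Y=0$, and put $u=-\log M$. Then $Y$ has density $e^{-\Phi_u}/J(u)$, this density has no wall, and $\nabla\Phi_u=b$ on the interior of $\{\Phi_u<\infty\}$. Moreover, $\ip Y{b(Y)}$ is integrable, and
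\begin{equation}\label{eq:trace}
\IE\ip Y{b(Y)}=d,\qquad\int|u|\,d\lambda\leq d.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:score}, the distributional gradient of $\law(Y)$ is the finite vector measure $-b\,\law(Y)$. The mollifications of $\law(Y)$ are therefore bounded in $W^{1,1}$, and so relatively compact in $L^1_{\mathrm{loc}}$. Thus $Y$ has a density $p$. Then $\nabla p=-bp$, and $p\in W^{1,1}$.

Since $\IE Y=0$, we have $0\leq1-1/M(k)\leq C(|k|^2\wedge1)$. Put $a(dk)=\lambda(dk)/M(k)$ and $\beta=\int k\{1-1/M(k)\}\lambda(dk)$, and let
\[
\Psi(y)=\tfrac12\ip y{Qy}+\int\phi(\ip ky)\,a(dk)-\ip\beta y.
\]
This convex function is finite at $y$ if and only if $\int_{|k|>1}e^{\ip ky}a(dk)<\infty$. At $y=Y$, that integral has expectation $\lambda(|k|>1)<\infty$. So $p$ is carried by the interior $\Theta$ of $\{\Psi<\infty\}$. On $\Theta$, the function $\Psi$ is smooth with $\nabla\Psi=b$, so that $\nabla(e^\Psi p)=0$. Hence $p$ is proportional to $e^{-\Psi}$, and it has no wall.

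Next, observe that
\[
\ip y{b(y)}=\ip y{Qy}+\int\ip ky\bigl(e^{\ip ky}-1\bigr)a(dk)-\ip\beta y,
\]
where the first term and the integrand are non-negative. Let $\chi\in C_c^\infty$ be radially non-increasing with $\chi=1$ near zero. Apply the $i$th coordinate of \eqref{eq:score} to $f(y)=y_i\chi(y/R)$, sum over $i$, and let $R\to\infty$. Monotone convergence and Tonelli's theorem give
\[
d=\IE\ip Y{b(Y)}=\IE\ip Y{QY}+\int\IE\ip k{Y^{[k]}}\,\lambda(dk).
\]
Jensen's inequality applied to $1/M(k)=\IE\exp\{-\ip k{Y^{[k]}}\}$ shows that $0\leq-u(k)\leq\IE\ip k{Y^{[k]}}$. This proves \eqref{eq:trace}. Finally, $\Phi_u-\Psi$ is the constant $\int\phi(u)\,d\lambda$, which is at most $\int|u|\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM4}, given Theorem~\ref{THM1}]
Take $d=1$, $Q=0$ and $\lambda\{k\}=w\psi_k/k$, so that \eqref{eq:ass} holds. With $Y=\log Z$ and $Y'=\log Z^{(\psi)}$, equation \eqref{eq:main} becomes
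\begin{equation}\label{eq:oned}
\IE\{f(Y)+f'(Y)/w\}=\IE f(Y').
\end{equation}
Since $-\log V_w$ is exponential with rate $w$, integration by parts shows that \eqref{eq:oned} holds with $Y'+\log V_w$ in place of $Y$. Two laws that give the same left hand side in \eqref{eq:oned} for all $f$ differ by a multiple of $e^{wy}dy$, and so they coincide. Therefore \eqref{eq:oned} is equivalent to \eqref{eq:prr}.

Suppose that $Z$ satisfies \eqref{eq:prr}, and write $\mu_s=\IE Z^s$. Then $\mu_1<\infty$. For $0<\eps<w\wedge1$, Jensen's inequality gives $\mu_{k-\eps}/\mu_k\leq\mu_k^{-\eps/k}\leq\mu_1^{-\eps}$ whenever $\psi_k>0$. Hence
\[
\mu_{-\eps}=\IE V_w^{-\eps}\sum_{k\,:\,\psi_k>0}\psi_k\mu_{k-\eps}/\mu_k<\infty,
\]
and $Y$ is admissible. Theorem~\ref{THM1} now yields existence, and uniqueness up to scaling.

In this case $b(y)=w\{A(e^y)-1\}$. By Proposition~\ref{prop:form}, applied after centering, $Y$ has density proportional to $\exp\{wy-w\sum_ka_ke^{ky}/k\}$ and has no wall. That is, $Z$ has the stated regular law. Conversely, if $Z$ has a regular $\ul$ law, then the density $p$ of $Y$ lies in $W^{1,1}$ and satisfies $p'=-w\{A(e^y)-1\}p$. Integrating shows that the numbers $\psi_k=a_k\mu_k$ sum to one, and \eqref{eq:oned} follows.
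\end{proof}

\section{Open problems}\label{sec:open}

Our uniqueness proof is not quantitative, and a rate would turn \eqref{eq:main} into a version of Stein's method that needs no prior information about moments.

\begin{question}
Suppose that $W$ and $V_wW^{(\psi)}$ can be coupled closely. How close is $W/\IE W$ to the solution of \eqref{eq:prr} with mean one?
\end{question}

Mass of $\lambda$ near zero behaves like the Gaussian term in \eqref{eq:main}. Formally, mass that escapes to infinity produces walls, and \eqref{eq:main} turns into Minkowski's problem of prescribing the surface area measure of a convex body.

\begin{question}
Does Theorem~\ref{THM1} extend to a third parameter, a measure on the sphere at infinity, so as to include the non-regular $\ul$ laws?
\end{question}

\begin{question}
For which other laws of the multiplier $V_w$ does \eqref{eq:prr} have a unique solution for every $\psi$?
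\end{question}

\subsection{Explicit choices of $\lambda$ and $\nu$}

\begin{example}[Two opposite tilts]
Let $d=1$, $Q=0$ and $\lambda=\alpha(\delta_1+\delta_{-1})$. By uniqueness, the centered solution is symmetric. It has density proportional to $\exp(-z\cosh y)$, where $z$ solves $zK_1(z)/K_0(z)=2\alpha$ and $K_0,K_1$ are modified Bessel functions.
\end{example}

\begin{example}[Bayes's billiard]
Let $\nu$ be uniform on $\{0,\dots,N\}$. For $t=2/N$, the linear urn sequence is binomial with a uniformly distributed success probability. For every other $t>0$, Theorem~\ref{THM2} provides one exponential family on $\{0,\dots,N\}$ with a conjugate prior of that size under which all $N+1$ outcomes are again equally likely.
\end{example}

\begin{example}[Poisson sampling]
Let $\nu$ be negative binomial with mean $\bar x$ and variance $\bar x(1+1/t)$. The linear urn sequence with mass $t$ is Poisson with a gamma distributed mean. By Theorem~\ref{THM2}, the marginal law and (U2) force the Poisson likelihood among all exponential families.
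\end{example}

\section{Proof of Theorem~\ref{THM1}}\label{sec:pf1}

We first show that every solution maximizes $J$, with a remainder term that gives uniqueness. We then construct a solution by maximizing $\cF$.

We use the following result of \citet{Bre} and \citet{Mc95,Mc97}. If $p$ and $q$ are probability densities and $q$ has bounded support, then there is a convex Lipschitz function $\zeta$ on $\IR^d$ such that $\nabla\zeta$ maps $p$ to $q$, and
\begin{equation}\label{eq:MA}
p=q(\nabla\zeta)\det\nabla^2\zeta\qquad\text{$p$-almost everywhere.}
\end{equation}
Here $\nabla^2\zeta$ is the absolutely continuous part of the distributional Hessian. We write $\Delta\zeta$ for its trace.

\begin{lemma}\label{lem:max}
Let $Y$ be a solution with $\IE Y=0$, let $u=-\log M$, and let $v$ be a measurable function with $J(v)>0$. Define
\[
B(y,z)=\tfrac12\ip{z-y}{Q(z-y)}+\int e^{\ip ky+u(k)}\phi\bigl(\ip k{z-y}+v(k)-u(k)\bigr)\lambda(dk)
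\]
and $B_*(y)=\inf_zB(y,z)\geq0$. Then
\[
\log J(v)\leq\log J(u)-\IE B_*(Y).
\]
\end{lemma}

\begin{proof}
There is a point $z_0$ with $\Phi_v(z_0)<\infty$. For real $s$, we have
\[
(|k|\wedge1)|s|\leq(|k|\wedge1)^2+(s^2\wedge|s|)\leq(|k|\wedge1)^2+C\phi(s).
\]
Taking $s=\ip k{z_0}+v(k)$ and using \eqref{eq:ass} and \eqref{eq:trace}, we find that $\int(|k|\wedge1)|v-u|\,d\lambda<\infty$. By \eqref{eq:small} and Fubini's theorem, the function
\[
G(y)=\int\bigl(e^{\ip ky+u(k)}-1\bigr)\{v(k)-u(k)\}\,\lambda(dk)
\]
is defined almost surely at $y=Y$, and $\IE G(Y)=0$. Now integrate the identity
\[
\phi(s')=\phi(s)+(e^s-1)(s'-s)+e^s\phi(s'-s)
\]
with $s=\ip ky+u(k)$ and $s'=\ip kz+v(k)$. For $\law(Y)$-almost every $y$ and all $z$, this gives
\begin{equation}\label{eq:breg}
\Phi_v(z)=\Phi_u(y)+\ip{b(y)}{z-y}+G(y)+B(y,z).
\end{equation}
In particular, $B_*$ is measurable, as it can be expressed through the Legendre transform of $\Phi_v$.

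Let $K$ be a ball with $J_K=\int_Ke^{-\Phi_v}>0$. Apply \eqref{eq:MA} with $p=e^{-\Phi_u}/J(u)$ and $q=e^{-\Phi_v}1_K/J_K$. Take logarithms, and use \eqref{eq:breg} together with $\log\det H\leq\operatorname{tr}H-d$. For $p$-almost every $y$,
\begin{align*}
\log\frac{J_K}{J(u)}
&=\Phi_u(y)-\Phi_v(\nabla\zeta(y))+\log\det\nabla^2\zeta(y)\\
&\leq\bigl\{\Delta\zeta(y)-\ip{b(y)}{\nabla\zeta(y)}\bigr\}+\bigl\{\ip{b(y)}y-d\bigr\}-G(y)-B_*(y).
\end{align*}
The second and third terms have mean zero under $p$, by \eqref{eq:trace} and the above.

For the first term, recall that the singular part of the Laplacian of a convex function is non-negative. Hence $\int f\Delta\zeta\leq-\int\ip{\nabla f}{\nabla\zeta}$ for non-negative $f\in C_c^\infty$. By Proposition~\ref{prop:form}, $p$ is a limit of such functions in $W^{1,1}$ and almost everywhere. Since $\nabla\zeta$ is bounded and $\Delta\zeta\geq0$, Fatou's lemma gives
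\[
\IE\Delta\zeta(Y)\leq-\int\ip{\nabla p}{\nabla\zeta}=\IE\ip{b(Y)}{\nabla\zeta(Y)}.
\]
Thus $\log J_K\leq\log J(u)-\IE B_*(Y)$. Now let $K$ increase to $\IR^d$.
\end{proof}

\begin{lemma}\label{lem:uniq}
Any two centered solutions have the same law.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the functions $-\log M$ of the two solutions. Applying Lemma~\ref{lem:max} in both directions shows that $J(u)=J(v)$, and hence that $B_*(y)=0$ for some $y$. Choose $z_n$ with $B(y,y+z_n)\to0$. Along a subsequence, $Qz_n\to0$ and $\ip k{z_n}\to u(k)-v(k)$ for $\lambda$-almost every $k$.

The vectors $k$ for which $\ip k{z_n}$ converges form a linear subspace. It contains the range of $Q$ and $\lambda$-almost every point, so by \eqref{eq:ass} it is all of $\IR^d$. Therefore $z_n$ converges to some $z$, with $Qz=0$ and $v(k)=u(k)-\ip kz$ almost everywhere. It follows that $\Phi_v=\Phi_u(\,\cdot-z)$. Since both laws are centered, Proposition~\ref{prop:form} gives $z=0$.
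\end{proof}

\begin{lemma}\label{lem:exist}
The functional $\cF$ has a finite maximum, and every maximizer is log-concave.
\end{lemma}

\begin{proof}
Since $\cF$ is translation invariant, we consider only centered $Y$. For these, $\log M\geq0$. If $Y$ is uniform on the unit ball, then $\log M(k)\leq|k|^2\wedge|k|$, so $\sup\cF>-\infty$.

\smallskip\noindent\textbf{Coercivity.} By \eqref{eq:ass}, there is $\eps>0$ for which
\[
N(y)=|Q^{1/2}y|+\tfrac12\int_{|k|\geq\eps}|\ip ky|\,\lambda(dk)
\]
is a norm. A centered real random variable $U$ satisfies
\[
2\IE e^U\geq\IE e^U+1\geq\IE e^{U\vee0}\geq e^{\IE|U|/2}.
\]
Using this for $U=\ip kY$ with $|k|\geq\eps$, and using $s^2/2\geq s-1/2$, we obtain $\cE(Y)\geq\IE N(Y)-C$. Comparison with the density proportional to $e^{-N/2}$ gives $h(Y)\leq\IE N(Y)/2+C$. Hence
\begin{equation}\label{eq:coer}
\cF(Y)\leq C-c\,\IE|Y|.
\end{equation}

\smallskip\noindent\textbf{Reduction to log-concave laws.} Suppose that $\cF(Y)>-\infty$, and put $u=-\log M$. Then $\IE\Phi_u(Y)=\cE(Y)<\infty$. Since $Y$ has a density, $J(u)>0$. Since $u$ is $\lambda$-integrable and $\phi(s)\geq|s|-1$, we have $\Phi_u\geq N-C$, and so $J(u)<\infty$. Let $Y'$ have density $e^{-\Phi_u}/J(u)$. The inequality $s-1\geq\log s$ gives
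\[
\IE\phi\bigl(\ip k{Y'}+u(k)\bigr)\geq\log\IE e^{\ip k{Y'-\IE Y'}},
\]
so that $\IE\Phi_u(Y')\geq\cE(Y')$. By non-negativity of relative entropy,
\[
\cF(Y)=h(Y)-\IE\Phi_u(Y)\leq\log J(u)=h(Y')-\IE\Phi_u(Y')\leq\cF(Y'),
\]
and the first inequality is strict unless $\law(Y)=\law(Y')$. Thus every maximizer is log-concave, and there is a maximizing sequence $Y_n$ of centered log-concave vectors.

\smallskip\noindent\textbf{Passage to the limit.} By \eqref{eq:coer}, $\IE|Y_n|$ is bounded. By the lemma of \citet{Bor}, a log-concave vector $W$ satisfies $\IE\exp\{c|W|/\IE|W|\}\leq C$ with universal constants. So the $Y_n$ have uniformly bounded exponential moments of some order. Along a subsequence, they converge in distribution to a centered $Y$, and $\IE|Y_n|\to\IE|Y|$.

Fatou's lemma gives $\cE(Y)\leq\liminf\cE(Y_n)$. Up to a constant, $\IE|Y|-h(Y)$ is the relative entropy of $Y$ with respect to the density proportional to $e^{-|y|}$. Relative entropy is lower semicontinuous, so $h(Y)\geq\limsup h(Y_n)$. Hence $Y$ is a maximizer.
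\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}]
Let $Y$ be a centered maximizer of $\cF$. It is log-concave and $\cE(Y)<\infty$, so it is admissible. Fix $f\in C_c^\infty$ and $e\in\IR^d$, and put $Y_s=Y+sf(Y)e$. For small $|s|$, the map $y\mapsto y+sf(y)e$ is a diffeomorphism, and
\[
h(Y_s)=h(Y)+\IE\log\bigl\{1+s\ip e{\nabla f(Y)}\bigr\}.
\]
Moreover,
\[
\frac{d}{ds}\log\IE e^{\ip k{Y_s-\IE Y_s}}
=\ip ke\,\IE\biggl\{f(Y)\biggl(\frac{e^{\ip k{Y_s}}}{\IE e^{\ip k{Y_s}}}-1\biggr)\biggr\}.
\]
As in \eqref{eq:small}, this is at most $C(|k|^2\wedge|k|)$ in absolute value, uniformly in $|s|\leq1$. We may therefore differentiate under the integral in \eqref{eq:F}, and
\[
0=\frac{d}{ds}\cF(Y_s)\Big|_{s=0}=\bigl\langle e,\;\IE\nabla f(Y)-\IE\{f(Y)b(Y)\}\bigr\rangle.
\]
So every maximizer is a solution. The theorem follows from Lemmas~\ref{lem:uniq} and~\ref{lem:exist}.
\end{proof}

\section{Proof of Theorem~\ref{THM2}}\label{sec:pf2}

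By translating the $\xi_i$, we may assume that $\bar x=0$. We first show that (U2) determines the prior once the family is known. We then apply Theorem~\ref{THM1} in dimension $d+1$.

Under (U1), the measure $\eta$ is equivalent to $\nu$, so it is not carried by an affine hyperplane. Hence $\vartheta\mapsto\eta_\vartheta$ is injective on $\{L<\infty\}$. On the interior $\Theta$ of this set, $\nabla^2\kappa$ is positive definite, and $m=\nabla\kappa$ is a diffeomorphism onto its image. Also $m(\theta)=\IE(\xi_1\mid\theta)$ is integrable.

\begin{lemma}\label{lem:conj}
Assume (U1), with $\xi_1\sim\nu$ and $\bar x=0$. Then (U2) holds if and only if $\theta$ has a density proportional to $e^{-t\kappa}$ and this density has no wall.
\end{lemma}

\begin{proof}
\textbf{The form of the prior.} Assume (U2). For bounded $g$, it implies
\begin{equation}\label{eq:lin}
\IE\bigl\{(S_n-nm(\theta))\,g(S_n/n)\bigr\}=t\,\IE\bigl\{m(\theta)\,g(S_n/n)\bigr\}.
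\end{equation}
Fix $\vartheta_0\in\Theta$, and let $K\subset\Theta$ be a closed ball with center $\vartheta_0$ and radius $\delta$. There is $\eps>0$ such that
\[
\ip e{m(\vartheta_0+\delta e)-m(\vartheta_0)}\geq2\eps\qquad\text{for all unit vectors $e$.}
\]
Let $g$ be smooth and supported within distance $\eps$ of $m(\vartheta_0)$. Write $\IP_\vartheta$ and $\IE_\vartheta$ for probability and expectation given $\theta=\vartheta$, and put
\[
g_n(\vartheta)=\IE_\vartheta\bigl\{(S_n-nm(\vartheta))\,g(S_n/n)\bigr\}.
\]
Expanding $g$ around $m(\vartheta)$ shows that $g_n(\vartheta)\to\nabla^2\kappa(\vartheta)\nabla g(m(\vartheta))=\nabla(g\circ m)(\vartheta)$ for every $\vartheta\in\Theta$. It also shows that $|g_n|\leq C\operatorname{tr}\nabla^2\kappa$, which is bounded on $K$. If $\vartheta=\vartheta_0+re$ with $|e|=1$ and $r>\delta$, then
\[
|g_n(\vartheta)|\leq Cn(1+|m(\vartheta)|)\;\IP_\vartheta\bigl[\ip e{S_n/n-m(\vartheta_0)}\leq\eps\bigr].
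\]
The probability is non-increasing in $r$, because the likelihood ratios are monotone in $\ip e{S_n}$. At $r=\delta$ it is at most $C/n$, by Chebyshev's inequality. So $|g_n|\leq C(1+|m|)$ on all of $\Theta$.

Letting $n\to\infty$ in \eqref{eq:lin}, we obtain $\IE\nabla f(\theta)=t\,\IE\{m(\theta)f(\theta)\}$ for $f=g\circ m$. These functions include all smooth $f$ supported close enough to $\vartheta_0$. Hence the measure $e^{t\kappa}\law(\theta)$ has zero distributional gradient on $\Theta$, and $\theta$ has a density proportional to $e^{-t\kappa}$.

\smallskip\noindent\textbf{Walls.} Now suppose that $\theta$ has such a density. Given $(\xi_1,\dots,\xi_n)$ with sum $s$, the density of $\theta$ is proportional to
\[
F_s(\vartheta)=\exp\{\ip s\vartheta-(t+n)\kappa(\vartheta)\}.
\]
For $\eta^{\otimes n}$-almost every sample, $F_s$ and $|m|F_s$ are integrable on $\Theta$. Condition (U2) says precisely that $\int_\Theta\nabla F_s=0$ for almost every sample and every $n$.

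Fix a coordinate $i$. Map Lebesgue measure on the lines in direction $i$ to the right endpoints of their chords, when these are finite, and weight the image by $e^{-t\kappa}$. Call the result $\sigma^+$, and define $\sigma^-$ from the left endpoints. These are finite, mutually singular measures on $\{L<\infty\}$. Integration along lines gives
\[
\int_\Theta\partial_iF_s=\int e^{\ip s\vartheta-n\kappa(\vartheta)}\,(\sigma^+-\sigma^-)(d\vartheta).
\]
If there is no wall, then $\sigma^\pm=0$ for every $i$, and (U2) holds. Conversely, (U2) implies that
\[
\int\eta_\vartheta^{\otimes n}\,\sigma^+(d\vartheta)=\int\eta_\vartheta^{\otimes n}\,\sigma^-(d\vartheta)\qquad\text{for all $n\geq1$.}
\]
The mixing measure in de Finetti's theorem is unique, so $\sigma^+=\sigma^-$. Being mutually singular, both measures vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}]
On $\IR^{1+d}$, take $Q=0$ and let $\lambda$ be $t$ times the law of $(1,\xi)$, where $\xi\sim\nu$. Then \eqref{eq:ass} holds, and $\int k\,\lambda(dk)=(t,0)$.

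\smallskip\noindent\textbf{Existence.} Let $Y=(Y_0,\theta)$ be the centered solution, and put $\eta(dx)=t\,\nu(dx)/M(1,x)$. By Proposition~\ref{prop:form}, $Y$ has density proportional to
\begin{equation}\label{eq:lift}
\exp\bigl\{ty_0-e^{y_0}L(\vartheta)\bigr\},
\end{equation}
with no wall. Hence $\theta$ has density proportional to $L^{-t}=e^{-t\kappa}$, again with no wall. The variable $\Gamma=e^{Y_0}L(\theta)$ is independent of $\theta$ and has the standard gamma law with shape $t$. Consequently,
\begin{equation}\label{eq:M}
M(1,x)=t\,\IE e^{\ip\theta x-\kappa(\theta)}.
\end{equation}
Define the $\xi_i$ by (U1). By \eqref{eq:M}, the law of $\xi_1$ is $t^{-1}M(1,x)\eta(dx)=\nu(dx)$. Lemma~\ref{lem:conj} gives (U2).

\smallskip\noindent\textbf{Uniqueness.} Take any linear urn sequence with mass $t$ and marginal $\nu$. By Lemma~\ref{lem:conj}, $\theta$ has density proportional to $e^{-t\kappa}$, with no wall. Let $\Gamma$ be an independent standard gamma variable with shape $t$, and put $Y=(\log\Gamma-\kappa(\theta),\theta)$. Its density is proportional to \eqref{eq:lift}, which is log-concave and has no wall.

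Formula \eqref{eq:M} holds, so $M(1,x)=t\,(d\nu/d\eta)(x)$ almost everywhere. Thus $Y$ is admissible, and
\[
b(y_0,\vartheta)=\int(1,x)\,e^{y_0+\ip\vartheta x}\eta(dx)-(t,0).
\]
This is the negative gradient of the logarithm of \eqref{eq:lift}. Therefore $Y$ is a solution, and by Theorem~\ref{THM1} its law is determined up to translation. Given $Y$, the $\xi_i$ are independent with law proportional to $e^{\ip{(1,x)}Y}M(1,x)^{-1}\nu(dx)$. This expression is unchanged when $Y$ is translated, so the law of the sequence is determined.
\end{proof}

\section{Proofs of Theorem~\ref{THM5} and Proposition~\ref{prop:iid}}\label{sec:pf3}

\begin{proof}[Proof of Theorem~\ref{THM5}]
\textbf{A representation of the urn.} Give the white balls color $0$, the initial black ball color $1$, and the $j$th immigrant color $j+1$, and let copies inherit colors. When color $j+1$ enters, there are $w+s_j$ other balls. Condition on the immigration times. From that moment, the choices between color $j+1$ and the smaller colors form a classical P\'olya urn, and these urns are independent.

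De Finetti's theorem then gives the usual stick-breaking description; see \citet{BBCS} and \citet{Sen}. Given $(s_j)$, let $B_j\sim\Beta(w+s_j,1)$, $j\geq0$, be independent. Given also the $B_j$, the draws are independent, and a draw made after $j-1$ immigrations and before the $j$th is white with probability $B_0\cdots B_{j-1}$.

Write $Z^{(0)}=Z$. Reweighting both sides of \eqref{eq:prr} by $x^s/\mu_s$ gives
\begin{equation}\label{eq:shift}
\law\bigl(Z^{(s)}\bigr)=\sum_{k\geq1}q_s(k)\,\law\bigl(V_{w+s}Z^{(s+k)}\bigr),
\end{equation}
with independent factors. For $l\geq1$, let $Z_l$ have the law of $Z^{(s_l)}$ given $s_0,\dots,s_l$ and $B_0,\dots,B_{l-1}$, and define
\[
Z_j=B_jZ_{j+1}\qquad\text{for $j<l$.}
\]
By \eqref{eq:rule} and \eqref{eq:shift}, these joint laws are consistent as $l$ varies. So we can construct all the $Z_j$ together, with $\law(Z_0)=\law(Z)$, and then generate the draws. If draw $i$ falls between immigrations $j(i)-1$ and $j(i)$, it is white with conditional probability $Z_0/Z_{j(i)}$.

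\smallskip\noindent\textbf{The size of $Z_j$.} Regularity implies that $A$ increases to infinity on $(0,\rho)$, so $x(r)$ is well defined. Since $A(x)/x$ is non-decreasing,
\begin{equation}\label{eq:x}
x(r)\leq x(r')\leq(r'/r)\,x(r)\qquad\text{for $r\leq r'$.}
\end{equation}
Let $r=w+s$. The logarithm of the density of $\log\{Z^{(s)}/x(r)\}$ has derivative $r-wA(x(r)e^y)$. This is at most $r(1-e^y)$ for $y>0$, and at least $r(1-e^y)$ for $y<0$. So the density is $e^{-r\phi(y)}$ times a function that is non-increasing in $|y|$ on each half-line. Comparing the conditional laws on each half-line gives
\[
\IP\bigl[\,|\log\{Z^{(s)}/x(r)\}|>\eps\bigr]\leq Ce^{-cr},
\]
with constants depending on $\eps$. Also $\IP[B_j<1-\eps]\leq(1-\eps)^j$. Since $s_j\geq j$, the Borel--Cantelli lemma shows that, almost surely,
\begin{equation}\label{eq:Zj}
Z_j/x(w+s_j)\to1\qquad\text{and}\qquad Z_{j-1}/Z_j\to1.
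\end{equation}

\smallskip\noindent\textbf{The number of immigrants.} Let $k<D$, and choose $k'>k$ with $a_{k'}>0$. From $q_s(k')\leq1$, we get $\IE(Z^{(s)})^{k'}\leq C(w+s)$. Jensen's inequality then gives $q_s(k)\leq C(w+s)^{k/k'-1}$, which tends to zero. For each integer $l$, the conditional mean of $(\tau_j+1)\wedge l$ therefore tends to $D\wedge l$. The strong law for bounded martingale differences yields $T_j/j\to D-1$ almost surely, also when $D=\infty$. Hence the number $R_i$ of balls just before draw $i$ satisfies $R_i/i\to\gamma$.

\smallskip\noindent\textbf{Conclusion.} We have $w+s_{j(i)-1}<R_i<w+s_{j(i)}$ and $j(i)\to\infty$. By \eqref{eq:x} and \eqref{eq:Zj}, it follows that $Z_{j(i)}/x(\gamma i)\to1$ almost surely. The conditional mean of $X_n$ is thus asymptotic to $Z_0c_n$. Since $a_k>0$ for some $k\geq2$, we have $x(r)\leq C\sqrt r$ for $r\geq1$, and so $c_n\to\infty$. The strong law for independent indicators gives $X_n/c_n\to Z_0$ almost surely.
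\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Let $N_j=\#\{i\geq1:T_i\leq j\}$. By Lemmas~4.2 and~4.3 of \citet{PRR19} and the proofs of their Proposition~4.1 and Theorem~1.2, the limit
\[
\chi_k(w)=\lim_{n\to\infty}n^{-k\mu/(\mu+1)}\prod_{j=0}^{n-1}\Bigl(1+\frac{k}{w+1+j+N_j}\Bigr)
\]
exists almost surely and is positive, and the $k$th moment of $n^{-\mu/(\mu+1)}X_n$ tends to the finite number
\[
m_k(w)=w(w+1)\cdots(w+k-1)\,\IE\chi_k(w).
\]
Every subsequential limit has these moments.

On the event $\tau_1=l-1$, we have $\chi_1(w)=\frac{w+l}{w+1}\chi'_1(w+l)$, where $\chi_1'$ is built from $\tau_2,\tau_3,\dots$. Hence
\[
m_1(w)=\frac{w}{w+1}\sum_l\psi_l\,m_1(w+l).
\]
Also $\chi_{l+1}(w)=\chi_l(w)\chi_1(w+l)$. Both factors are non-decreasing in every $\tau_i$ and strictly increasing in $\tau_1$. Given $\tau_2,\tau_3,\dots$, they are therefore strictly positively correlated, and by the inequality of \citet{Har} their conditional means are non-negatively correlated. So $m_{l+1}(w)>m_l(w)\,m_1(w+l)$, and
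\[
m_1(w)<\frac{w}{w+1}\sum_l\psi_l\,\frac{m_{l+1}(w)}{m_l(w)}.
\]
Taking expectations in \eqref{eq:prr} would give equality here.
\end{proof}

\section{Some properties of linear urn sequences}\label{sec:props}

\begin{proof}[Proof of Theorem~\ref{THM3}]
First let $n=1$, and use the construction in Section~\ref{sec:pf2}. Apply Lemma~\ref{lem:max} with $v(1,x)=u(1,x)+g(x)$. Since
\[
\Phi_v(Y)-\Phi_u(Y)=\Gamma\,\{\IE(e^g\mid\theta)-1\}-t\,\IE g,
\]
and $\Gamma$ is independent of $\theta$, we obtain
\[
1\geq J(v)/J(u)=e^{t\,\IE g}\;\IE\bigl\{\IE(e^g\mid\theta)^{-t}\bigr\}.
\]
This is the first inequality for $n=1$. For general $n$, the block sums $S_n,S_{2n}-S_n,\dots$ form a linear urn sequence with mass $t/n$ and the same parameter $\theta$. Apply the case $n=1$ to $\log\IE(e^g\mid S_n)$, and use the sufficiency of $S_n$ and Jensen's inequality.

Now let $\IE g=0$, replace $g$ by $\eps g$, and expand to second order in $\eps$. This gives
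\[
(1+t/n)\,\IE\{\IE(g\mid\theta)^2\}\leq\IE g^2,
\]
which is the second inequality. It extends to $L^2$ by density. Finally, let $g=\ip e{S_n}$ be square integrable. By (U1) and (U2),
\[
\Var\IE(g\mid\theta)=n\operatorname{Cov}\bigl(\ip e{\xi_{n+1}},g\bigr)=\frac n{t+n}\Var g.\qedhere
\]
\end{proof}

We finish by recovering the existence part of the moment measure theorem from Theorem~\ref{THM2}.

\begin{proposition}\label{prop:zero}
Let $\nu$ be as in Theorem~\ref{THM2}, with $\bar x=0$, and let $\theta_t$ be the parameter of the sequence with mass $t$. As $t\to0$, the vectors $W_t=t(\theta_t-\IE\theta_t)$ are tight. Every subsequential limit $W$ has a log-concave density $e^{-\Psi}$ with no wall, and $\nabla\Psi(W)\sim\nu$.
\end{proposition}

\begin{proof}
The vector $W_t$ has a log-concave density $p_t=e^{-\Psi_t}$ with no wall, and $U_t=\nabla\Psi_t(W_t)$ equals $\IE(\xi_1\mid\theta_t)$. By (U2), $\IE(U_t\mid\xi_1)=\xi_1/(1+t)$. For $F(x)=(1+|x|^2)^{1/2}$, Jensen's inequality gives
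\[
0\leq\IE\bigl\{F(\xi_1)-F(U_t)-\ip{\nabla F(U_t)}{\xi_1-U_t}\bigr\}\leq\IE F(\xi_1)-\IE F\bigl(\xi_1/(1+t)\bigr)\to0.
\]
By strict convexity and uniform integrability, $\IE|\xi_1-U_t|\to0$.

Let $\sigma^2$ be the largest eigenvalue of the covariance of $W_t$, with unit eigenvector $e$. Centered log-concave densities with identity covariance are bounded by $Ce^{-c|y|}$, with constants that depend only on $d$. Rescaling and integrating along lines therefore gives
\[
\IE|\ip e{U_t}|=\int|\ip e{\nabla p_t}|\leq C/\sigma.
\]
The left side is bounded below as $t\to0$, because $\nu$ is not carried by a hyperplane. This proves tightness.

Along a subsequence, $(W_t,\xi_1)$ converges in distribution to some $(W,\xi)$, and
\[
\IE\nabla f(W)=\IE\{f(W)\xi\},\qquad f\in C_c^\infty(\IR^d).
\]
As in Proposition~\ref{prop:form}, $W$ has a density in $W^{1,1}$. It is log-concave, being a weak limit of log-concave laws, so we may write it as $e^{-\Psi}$. Weak convergence of log-concave densities implies their convergence almost everywhere and in $L^1$. Convexity then gives $\nabla\Psi_t\to\nabla\Psi$ almost everywhere on $\{\Psi<\infty\}$. So $U_t$ converges in distribution to $\nabla\Psi(W)$, which therefore has law $\nu$.
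\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Berger et~al.(2014)]{BBCS}
N.~Berger, C.~Borgs, J.~T. Chayes and A.~Saberi (2014). Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} \textbf{42}, 1--40.

\bibitem[Berman and Berndtsson(2013)]{BB}
R.~J. Berman and B.~Berndtsson (2013). Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties. \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{22}, 649--711.

\bibitem[Berman et~al.(2013)]{BBGZ}
R.~J. Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi (2013). A variational approach to complex Monge--Amp\`ere equations. \emph{Publ. Math. IH\'ES} \textbf{117}, 179--245.

\bibitem[Blackwell and MacQueen(1973)]{BM}
D.~Blackwell and J.~B. MacQueen (1973). Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} \textbf{1}, 353--355.

\bibitem[Borell(1974)]{Bor}
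C.~Borell (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} \textbf{12}, 239--252.

\bibitem[Brascamp and Lieb(1976)]{BL}
H.~J. Brascamp and E.~H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} \textbf{22}, 366--389.

\bibitem[Brenier(1991)]{Bre}
Y.~Brenier (1991). Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} \textbf{44}, 375--417.

\bibitem[Cordero-Erausquin(2002)]{Cor}
D.~Cordero-Erausquin (2002). Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} \textbf{161}, 257--269.

\bibitem[Cordero-Erausquin and Klartag(2015)]{CK}
D.~Cordero-Erausquin and B.~Klartag (2015). Moment measures. \emph{J. Funct. Anal.} \textbf{268}, 3834--3866.

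\bibitem[Diaconis and Freedman(1990)]{DF}
P.~Diaconis and D.~Freedman (1990). Cauchy's equation and de Finetti's theorem. \emph{Scand. J. Statist.} \textbf{17}, 235--249.

\bibitem[Diaconis et~al.(2008)]{DKS08}
P.~Diaconis, K.~Khare and L.~Saloff-Coste (2008). Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statist. Sci.} \textbf{23}, 151--178.

\bibitem[Diaconis et~al.(2010)]{DKS10}
P.~Diaconis, K.~Khare and L.~Saloff-Coste (2010). Gibbs sampling, conjugate priors and coupling. \emph{Sankhy\=a A} \textbf{72}, 136--169.

\bibitem[Diaconis and Ylvisaker(1979)]{DY}
P.~Diaconis and D.~Ylvisaker (1979). Conjugate priors for exponential families. \emph{Ann. Statist.} \textbf{7}, 269--281.

\bibitem[Donaldson(2009)]{Don}
S.~K. Donaldson (2009). Some numerical results in complex differential geometry. \emph{Pure Appl. Math. Q.} \textbf{5}, 571--618.

\bibitem[Eggenberger and P\'olya(1923)]{EP}
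F.~Eggenberger and G.~P\'olya (1923). \"Uber die Statistik verketteter Vorg\"ange. \emph{Z. Angew. Math. Mech.} \textbf{3}, 279--289.

\bibitem[Harris(1960)]{Har}
T.~E. Harris (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} \textbf{56}, 13--20.

\bibitem[Jewell(1974)]{Jewell}
W.~S. Jewell (1974). Credible means are exact Bayesian for exponential families. \emph{ASTIN Bull.} \textbf{8}, 77--90.

\bibitem[Khare and Zhou(2009)]{KZ}
K.~Khare and H.~Zhou (2009). Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions. \emph{Ann. Appl. Probab.} \textbf{19}, 737--777.

\bibitem[McCann(1995)]{Mc95}
R.~J. McCann (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} \textbf{80}, 309--323.

\bibitem[McCann(1997)]{Mc97}
R.~J. McCann (1997). A convexity principle for interacting gases. \emph{Adv. Math.} \textbf{128}, 153--179.

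\bibitem[Pakes and Navarro(2007)]{PN}
A.~G. Pakes and J.~Navarro (2007). Distributional characterizations through scaling relations. \emph{Aust. N. Z. J. Stat.} \textbf{49}, 115--135.

\bibitem[Pek\"oz, R\"ollin and Ross(2016)]{PRR16}
E.~Pek\"oz, A.~R\"ollin and N.~Ross (2016). Generalized gamma approximation with rates for urns, walks and trees. \emph{Ann. Probab.} \textbf{44}, 1776--1816.

\bibitem[Pek\"oz, R\"ollin and Ross(2019)]{PRR19}
E.~Pek\"oz, A.~R\"ollin and N.~Ross (2019). P\'olya urns with immigration at random times. \emph{Bernoulli} \textbf{25}, 189--220. arXiv:1607.03211.

\bibitem[Pr\'ekopa(1973)]{Prek}
A.~Pr\'ekopa (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} \textbf{34}, 335--343.

\bibitem[Santambrogio(2016)]{San}
F.~Santambrogio (2016). Dealing with moment measures via entropy and optimal transport. \emph{J. Funct. Anal.} \textbf{271}, 418--436.

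\bibitem[S\'enizergues(2021)]{Sen}
D.~S\'enizergues (2021). Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} \textbf{26}. arXiv:1904.07115.

\end{thebibliography}

\end{document}
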